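\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Reflexive topologies on groups of infinite exponent]{A short construction of reflexive topologies on Abelian groups of infinite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof, with no division into cases, is given of Gabriyelyan's theorem that every Abelian group of infinite exponent carries a non-discrete reflexive group topology.
\end{abstract}

\maketitle

\section*{Introduction}

All groups below are Abelian and written additively. A {\it character} is a homomorphism into $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. The continuous characters of a topological group $G$, with the topology of uniform convergence on compact sets, form its {\it dual group} $G^\wedge$. One calls $G$ {\it reflexive} when the evaluation map $\alpha_G:G\to G^{\wedge\wedge}$, $\alpha_G(g)(x)=x(g)$, is an isomorphism of topological groups. Discrete groups are reflexive, and this leads to the following question, raised in \cite{Ga2}.

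\medskip
\noindent{\bf Problem 1.} {\it Can every infinite Abelian group be given a reflexive group topology other than the discrete one?}
\medskip

A group $G$ has {\it infinite exponent} if $nG\neq 0$ for all $n\geqslant 1$. In general the answer to Problem 1 is negative: by a result of L.~Au{\ss}enhofer and S.~Gabriyelyan \cite{AG}, a countable reflexive group of finite exponent is discrete. For all groups of infinite exponent the answer is positive.

\begin{theorem}[Gabriyelyan \cite{Ga2}]\label{t1}
Every Abelian group of infinite exponent carries a non-discrete reflexive group topology.
\end{theorem}

The proof in \cite{Ga2} treats the subgroups $\mathbb{Z}$, $\mathbb{Z}(p^\infty)$ and $\bigoplus_n\mathbb{Z}(b_n)$ separately. The first case is quoted from \cite{Gab}, the second requires a long analysis of $p$-adic digits, and the third splits into three subcases. The last two also rely on the duality theory of $T$-sequences developed in \cite{Ga1}. Further reflexive topologies on $\mathbb{Z}$ have been announced by Au{\ss}enhofer \cite{Aus}.

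Here one argument covers all groups, and neither the structure theory of Abelian groups nor the theory of $T$-sequences is needed. The general plan is Gabriyelyan's \cite{Ga1,Ga2}: choose a sequence $\{u_k\}$, give the group of characters that tend to zero along it the supremum metric, and compute the dual of this metric group. The simplification lies in that computation. We choose $\{u_k\}$ so that arbitrary values on its tails can be approximated by characters, using the method of successive corrections known from the theory of $\varepsilon$-Kronecker sets (see \cite{GH}). This lets us divide characters approximately by an integer. A version of the classical gliding hump argument, which for concrete groups also appears in \cite{Ga2}, then finds the dual in a few lines.

We write $\|t\|$ for the distance from $t\in\mathbb{T}$ to $0$, and $G_d$ for the group $G$ made discrete. Two standard results are used without proof.
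\begin{enumerate}
\item[(A)] (Pontryagin duality for discrete groups; see \cite[\S\S 22--24]{HR}.) The group $G_d^\wedge$ is compact and separates the points of $G$, and each of its continuous characters is the evaluation at an element of $G$.
\item[(B)] (W.~Banaszczyk, M.~J.~Chasco and E.~Mart\'{\i}n-Peinador \cite[Theorem 2.3]{BCM}.) An Abelian topological group that has a reflexive open subgroup is reflexive.
\end{enumerate}

\section{The Proof}

Fix a group $G$ of infinite exponent. As in \cite{Ga2}, it suffices to find a non-discrete reflexive topology on some subgroup $H$ of $G$. Indeed, declaring $H$ open extends it to a non-discrete group topology on $G$, which is reflexive by (B).

\subsection{The sequence $\{u_k\}$}

\begin{lemma}\label{l1}
There are elements $u_k\in G$ and characters $z_k\in G_d^\wedge$, $k\geqslant 1$, such that
\begin{equation}\label{e1}
\|z_k(u_i)\|\leqslant 4^{-k}\ \text{ for } i<k,
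\qquad
2^{-k-1}\leqslant\|z_k(u_k)\|\leqslant 2^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $u_1,\dots,u_{k-1}$ have been chosen. Put $N=2^{k+1}$ and
\[
W=\{z\in G_d^\wedge:\ \|z(u_i)\|\leqslant 4^{-k}\text{ for all } i<k\}.
\]
The subgroup generated by $W$ is open in the compact group $G_d^\wedge$, so it has finite index $d$. If $z(G)$ had at most $N$ elements for every $z\in W$, then $N!$ would annihilate this subgroup. Then $d\cdot N!$ would annihilate $G_d^\wedge$, and hence $G$, which is impossible. So there is $z_k\in W$ such that $z_k(G)$ has more than $N$ elements. Such a subgroup of $\mathbb{T}$ meets every closed arc of length $1/N$, and we choose $u_k$ with $z_k(u_k)$ in the arc $[1/N,2/N]$.
\end{proof}

Let $H$ be the subgroup generated by the elements $u_k$, and let $X=H_d^\wedge$. The sets
\[
V_n=\{x\in X:\ \|x(u_k)\|\leqslant 2^{-n}\text{ for all }k\leqslant n\},\qquad n\geqslant 1,
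\]
form a base of symmetric neighborhoods of zero in $X$.

\begin{lemma}\label{l2}
For every $n\geqslant 1$ and every sequence $\{t_k\}$ in $\mathbb{T}$ there is $y\in V_n$ such that
\[
\|y(u_k)-t_k\|\leqslant 2^{1-k}\quad\text{for all }k>n.
\]
\end{lemma}

\begin{proof}
By (\ref{e1}), the multiples $az_k(u_k)$ with $|a|\leqslant 2^k$ go around the whole circle in steps of length at most $2^{-k}$. Hence we can choose integers $a_{n+1},a_{n+2},\dots$, one after another, so that $|a_k|\leqslant 2^k$ and
\[
\Big\|\sum_{j=n+1}^{k}a_jz_j(u_k)-t_k\Big\|\leqslant 2^{-k}.
\]
Again by (\ref{e1}), $\|a_jz_j(u_k)\|\leqslant 2^{-j}$ whenever $j>k$. So the series $y=\sum_{j>n}a_jz_j$ converges at every $u_k$, hence on all of $H$, and defines an element of $X$. For $k\leqslant n$ we get $\|y(u_k)\|\leqslant\sum_{j>n}2^{-j}=2^{-n}$. For $k>n$ we get $\|y(u_k)-t_k\|\leqslant 2^{-k}+\sum_{j>k}2^{-j}=2^{1-k}$.
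\end{proof}

\subsection{The group $P$ and its characters}

Set
\[
P=\{x\in X:\ x(u_k)\to 0\},\qquad |x|=\sup_k\|x(u_k)\|.
\]
Unless another topology is named, the group $P$ carries the invariant metric $|x-y|$. Evaluation at $u_k$ is a $1$-Lipschitz character of $P$. Therefore evaluation at any $h\in H$ is a continuous character of $P$.

\begin{lemma}\label{l3}
Every continuous character $\varphi$ of $P$ is the evaluation at a unique element of $H$.
\end{lemma}

\begin{proof}
First, $P$ is dense in $X$. Indeed, given $x\in X$ and $n$, Lemma \ref{l2} with $t_k=x(u_k)$ gives $y\in V_n$ such that $x-y\in P$. By (A), this proves uniqueness.

For existence it is enough to show that
\begin{equation}\label{e2}
\varphi(x_n)\to 0\quad\text{whenever } x_n\in P\cap V_n \text{ for all } n.
\end{equation}
For (\ref{e2}) means that $\varphi$ is continuous in the topology inherited from $X$. Then $\varphi$ extends from the dense subgroup $P$ to a continuous character of $X$, and (A) applies.

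So let $x_n\in P\cap V_n$. Choose an integer $m\geqslant 1$ such that $\|\varphi(x)\|\leqslant 1/4$ on the ball $B=\{x\in P:\ |x|<1/m\}$.

1) {\it Approximate division by $m$.} Fix $n$. For each $k$ take $t_k\in\mathbb{T}$ with
\[
mt_k=x_n(u_k),\qquad \|t_k\|=\frac{\|x_n(u_k)\|}{m}\leqslant\frac{1}{2m},
\]
and let $y_n\in V_n$ be given by Lemma \ref{l2}. Since $t_k\to0$, we have $y_n\in P$. Moreover,
\begin{equation}\label{e3}
\|y_n(u_k)\|\leqslant\frac{1}{2m}+2^{-n}\ \text{ for } k>n,
\qquad
|x_n-my_n|\leqslant(m+1)2^{-n}.
\end{equation}
In the second estimate, the indices $k\leqslant n$ are covered by $x_n,y_n\in V_n$, and the indices $k>n$ by Lemma \ref{l2}.

2) {\it The sequence $\varphi(y_n)$ tends to zero.} Let $\theta\in\mathbb{T}$ be any of its cluster points, and let $x\in B$. Treating $k\leqslant n$ and $k>n$ separately, we obtain from $y_n\in V_n$ and (\ref{e3}) that
\[
|x+y_n|\leqslant\max\Big\{|x|,\ \sup_{k>n}\|x(u_k)\|+\frac{1}{2m}\Big\}+2^{-n}.
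\]
The right side tends to $\max\{|x|,\frac1{2m}\}<\frac1m$, so $x+y_n\in B$ for all large $n$. Hence $\varphi(x)+\theta$ lies in the closure $C$ of $\varphi(B)$. As $x\in B$ was arbitrary, $C+\theta\subseteq C$. Since $0\in C$, it follows that $j\theta\in C$, and so $\|j\theta\|\leqslant 1/4$, for all $j\geqslant 1$. This forces $\theta=0$. Because $\mathbb{T}$ is compact, $\varphi(y_n)\to0$.

By 2), (\ref{e3}) and the continuity of $\varphi$,
\[
\varphi(x_n)=m\varphi(y_n)+\varphi(x_n-my_n)\to0,
\]
which is (\ref{e2}).
\end{proof}

\subsection{The topology on $H$}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{l3}, evaluation is a group isomorphism $e:H\to P^\wedge$. Let $\tau$ be the topology on $H$ that makes $e$ a homeomorphism, that is, the topology of uniform convergence on the compact subsets of $P$.

{\bf 1.} {\it The topology $\tau$ is not discrete.} The functions $e(u_k)$ are $1$-Lipschitz and tend to zero pointwise on $P$, hence uniformly on compact sets. Thus $u_k\to0$ in $\tau$, while $u_k\neq0$ by (\ref{e1}).

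{\bf 2.} {\it $(H,\tau)^\wedge=P$ as topological groups.} Every $x\in P$ is $\tau$-continuous, because $\{x\}$ is compact. Conversely, a $\tau$-continuous character of $H$ tends to zero along $\{u_k\}$ by item {\bf 1}, so it belongs to $P$. The set $\{0,u_1,u_2,\dots\}$ is $\tau$-compact, so the compact-open topology on $P$ is at least as fine as the metric one.

For the opposite inclusion, let $|x_n|\to0$ in $P$, let $K\subseteq H$ be $\tau$-compact, and let $\varepsilon>0$. Since $\{0,x_1,x_2,\dots\}$ is compact in $P$, the set
\[
U=\{h\in H:\ \|x_n(h)\|\leqslant\varepsilon\text{ for all }n\}
\]
is a $\tau$-neighborhood of zero. Hence $K\subseteq F+U$ for some finite $F\subseteq H$. As $x_n\to0$ on $F$, we have $\|x_n(h)\|\leqslant2\varepsilon$ for all $h\in K$ once $n$ is large. So $x_n\to0$ in the compact-open topology, and the two topologies agree.

{\bf 3.} {\it $(H,\tau)$ is reflexive.} By item {\bf 2}, $(H,\tau)^{\wedge\wedge}=P^\wedge$ and $\alpha_{(H,\tau)}=e$. This map is a topological isomorphism by the definition of $\tau$.

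Thus the subgroup $H$ has a non-discrete reflexive topology, and therefore so does $G$.
\end{proof}

\end{document}
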